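\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\large\bf Gauge-mediated NMSSM with an axion:\\
solving the domain wall problem without hidden QCD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Vector-like quarks coupled to the singlet make the NMSSM viable in gauge mediation, and they make its $Z_3$ symmetry anomalous under QCD.
The resulting solution of the domain wall problem has been regarded as incompatible with the Peccei--Quinn (PQ) mechanism, and a confining hidden gauge group has been introduced for that reason.
We show that this gauge group is unnecessary if the PQ symmetry breaks after inflation.
With one axion and only the standard model gauge group, a non-degenerate vacuum can be obtained if and only if the number of vector-like pairs is not a multiple of three, and the $Z_3$ must then be a subgroup of U(1)$_{\rm PQ}$.
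We construct a renormalizable model with two pairs.
It needs no heavy PQ quarks and has no singlet tadpole, and both the $Z_3$ and matter parity are remnants of U(1)$_{\rm PQ}$.
The NMSSM walls end on PQ strings.
At a model point with 17--19 TeV stops, which is perturbative up to the GUT scale, we estimate that they disappear before the QCD crossover.
The axion--photon coupling is fixed by $E/N=2/3$.
\end{abstract}

\section{Introduction}

Gauge-mediated SUSY breaking (GMSB)~\cite{GR} explains why the soft terms respect flavor, but it does not explain the size of $\mu$ and $B\mu$.
The next-to-minimal supersymmetric standard model (NMSSM)~\cite{EHT} obtains both from the vacuum expectation value (VEV) of a singlet,
\begin{equation}
 W=\lambda SH_uH_d+\frac{\kappa}{3}S^3 ,
\end{equation}
with dimensionful terms forbidden by a $Z_3$ symmetry.
Two obstacles arise.
Gauge mediation gives $S$ too small a soft mass to produce the required VEV.
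In addition, the spontaneous breaking of the $Z_3$ creates domain walls (DWs), while generic explicit breaking induces a dangerous tadpole~\cite{ASW}.

Vector-like quarks coupled to $S$ remove the first obstacle~\cite{VL}.
They can also remove the second, because they give the $Z_3$ a QCD anomaly~\cite{PTWW}.
However, once a Peccei--Quinn (PQ) sector~\cite{PQ} is added to solve the strong CP problem, the axion cancels the vacuum angle in each domain and the degeneracy returns~\cite{PTWW,HNY1}.

Hamaguchi, Nakayama and Yokozaki~\cite{HNY1} met this difficulty by charging the vector-like matter under a hidden QCD with its own messengers.
They later removed the hidden messengers and accommodated a 125 GeV Higgs boson, but concluded that a strong hidden gauge interaction is needed in the presence of the axion~\cite{HNY2}.
Both models contain a new confinement scale, hidden glueballs that can be long-lived, and a separate set of heavy PQ quarks.

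In this paper we dispense with all three.
The incompatibility argument takes $S$ to be neutral under U(1)$_{\rm PQ}$, as the $S^3$ term appears to require.
But $\kappa$ may itself be proportional to the PQ-breaking field.
The theory below the PQ scale is then the ordinary $Z_3$-invariant NMSSM with vector-like matter, while its three vacua lie on a single axion circle.
The quarks that generate $\langle S\rangle$ can also arrange for QCD to select exactly one point of that circle.
Under assumptions stated below, we show that this is the only way to lift the degeneracy with the standard model gauge group.
The cost is that heavy singlets must generate $\kappa$ and that, unlike in Refs.~\cite{HNY1,HNY2}, the PQ symmetry must break after inflation.

Several ingredients are known.
Walls can end on strings when a discrete symmetry descends from a continuous one~\cite{KLS,VE}, and extra quarks can reduce the axion DW number to one~\cite{GW}.
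The latter idea was applied to Kim--Nilles models in Ref.~\cite{BM} and to a PQ-invariant singlet extension in Ref.~\cite{JSY}, which is the closest earlier model.
There the cubic term and the $Z_3$ are absent, $\langle S\rangle$ is induced by a Planck-suppressed tadpole, and DW number one requires five or seven heavy ${\bf 5}+\bar{\bf 5}$ pairs.
A negligible $\kappa$ is a general feature of that class of models~\cite{CIJS}.
Other approaches break the $Z_3$ by a controlled tadpole~\cite{PT}.
For the evolution of the defects we rely on the studies of two-axion systems in Refs.~\cite{HJKST,LMTY}.

Section~\ref{sec:visible} determines when visible vector-like matter can coexist with an axion.
Section~\ref{sec:model} presents the model, its spectrum and its cosmology.

\section{NMSSM with visible vector-like matter and an axion}
\label{sec:visible}

\subsection{Model}

Below the messenger and PQ scales we take
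\begin{equation}
 W=W_{\rm Yukawa}+\lambda SH_uH_d+\frac{\kappa}{3}S^3
 +S\sum_{i=1}^{N_F}\left(\lambda_{D}D'_i\bar D'_i+\lambda_{L}L'_i\bar L'_i\right),
 \label{eq:Wlow}
\end{equation}
where the primed fields form $N_F$ copies of ${\bf 5}'+\bar{\bf 5}'$.
We denote the trilinear soft parameters by $A_\lambda$, $A_\kappa$, $A_D$ and $A_L$, with the sign conventions of Ref.~\cite{EHT}.
The generator $z$ of the $Z_3$ acts on the order parameters as
\begin{equation}
 z:\quad S\to e^{2\pi i/3}S,\qquad H_uH_d\to e^{-2\pi i/3}H_uH_d .
 \label{eq:z}
\end{equation}

\subsection{Cosmological issues}

Let $\alpha=\arg S$ and $\eta=\arg(H_u^0H_d^0)$.
Three quark flavors get their masses from $H_u$, three from $H_d$ and $N_F$ from $S$.
The physical vacuum angle is therefore
\begin{equation}
 \bar\theta=\theta_{\rm heavy}+3\eta+N_F\,\alpha ,
 \label{eq:theta}
\end{equation}
where $\theta_{\rm heavy}$ contains the bare angle, constant Yukawa phases, and the mass phases of the gluino and of all heavy colored fermions.
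If those masses are $Z_3$ invariant, $z$ shifts $\bar\theta$ by
\begin{equation}
 \Delta\bar\theta=\frac{2\pi}{3}(N_F-3).
 \label{eq:shift}
\end{equation}
Without an axion, the three domains then have different values of $\bar\theta$ unless $N_F$ is a multiple of three.
The QCD vacuum energy provides the bias of Ref.~\cite{PTWW}.
With an axion, every domain relaxes to $\bar\theta=0$.
The question is whether the three domains relax to different vacua or to the same one.

\subsection{Compatibility with the Peccei--Quinn mechanism}
\label{sec:criterion}

We make three assumptions.
\begin{itemize}
\item[(a)] QCD is the only appreciable source of a non-perturbative potential.
\item[(b)] Before this potential is included, the vacua degenerate with ours form, modulo gauge transformations, a single orbit ${\cal M}$ of an Abelian global symmetry. The orbit is compact and one-dimensional, and $\bar\theta$ varies along it. That is, there is one axion and no accidental degeneracy.
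\item[(c)] The $Z_3$ is exact in perturbation theory and is left unbroken by the PQ and messenger sectors.
\end{itemize}
Let $N_{\rm vac}$ be the number of degenerate vacua once QCD is included.
Our general result is the following.

\medskip\noindent
{\it If $N_{\rm vac}=1$, then $N_F$ is not a multiple of three and $z$ acts on the vacua as a PQ rotation.
In particular $S$ carries PQ charge, so a nonzero $\kappa$ must arise from PQ breaking.
Conversely, for every $N_F$ that is not a multiple of three there is a PQ sector with $N_{\rm vac}=1$.}
\medskip

To show necessity, choose a point of ${\cal M}$ with $\bar\theta=0$ as the origin.
An orbit of an Abelian group is a quotient of that group, so ${\cal M}$ is a compact one-dimensional Abelian group.
It consists of some number $c$ of circles, and the circle through the origin is the PQ orbit.
A symmetry transformation shifts $\bar\theta$ by its anomaly, independently of the vacuum on which it acts.
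Hence $\bar\theta:{\cal M}\to{\rm U}(1)$ is a homomorphism, and it winds the same number of times ${\cal A}\neq0$ around each circle.
The QCD energy is minimized at $\bar\theta=0$~\cite{VW}.
The vacua thus form the kernel of this homomorphism, and
\begin{equation}
 N_{\rm vac}=c\,|{\cal A}| .
 \label{eq:count}
\end{equation}

By (c) and Eq.~(\ref{eq:z}), $z$ defines an element of order three in ${\cal M}$.
If $N_F$ is a multiple of three, Eq.~(\ref{eq:shift}) puts this element in the kernel, so three divides $N_{\rm vac}$.
Next, $N_{\rm vac}=1$ requires $c=1$.
Then ${\cal M}$ is the PQ circle, whose only elements of order three are the rotations by $\pm2\pi/3$.
When the circle is given period $2\pi$, Eq.~(\ref{eq:z}) implies that the charge of $S$ is $\pm1$ modulo three.
This establishes the necessary conditions.

For the converse, let the PQ symmetry be broken by a field $\Phi$ with phase $\varphi$, and suppose that
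\begin{equation}
 \kappa\propto e^{ir\varphi},\qquad \theta_{\rm heavy}=p\,\varphi+{\rm const},
\end{equation}
with integers $r$ and $p$.
The Higgs potential depends on the phases only through $3\alpha+r\varphi$ and $\alpha+\eta$.
It fixes each of them to a single value modulo $2\pi$, as Eq.~(\ref{eq:phases}) below shows.
After eliminating $\eta$, the vacuum conditions become
\begin{equation}
 3\alpha+r\varphi={\rm const},\qquad (N_F-3)\alpha+p\varphi={\rm const}\pmod{2\pi}.
 \label{eq:congr}
\end{equation}
A nonsingular integer matrix maps the torus onto itself with degree equal to its determinant.
The number of solutions is therefore
\begin{equation}
 N_{\rm vac}=\left|\,3p-r(N_F-3)\,\right| .
 \label{eq:Nvac}
\end{equation}
For $r=0$ this equals $3|p|$, which is the obstruction of Refs.~\cite{PTWW,HNY1,HNY2}.
For $r=1$ it equals one if
\begin{equation}
 p=\frac{N_F-2}{3}\qquad\text{or}\qquad p=\frac{N_F-4}{3}.
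 \label{eq:p}
\end{equation}
One of these is an integer whenever $N_F$ is not a multiple of three.
It is realized by $|p|$ heavy ${\bf 5}+\bar{\bf 5}$ pairs whose masses have phase ${\rm sgn}(p)\varphi$.
The next section realizes $r=1$, which completes the argument.

The smallest solutions are $(N_F,p)=(1,-1)$, $(2,0)$ and $(4,0)$.
We concentrate on $(2,0)$, the smallest one with no heavy PQ quarks.

\section{NMSSM with $Z_3$ from the Peccei--Quinn symmetry}
\label{sec:model}

\subsection{Model and mass spectrum}

The PQ charges are listed in Table~\ref{tab:charges}.
The superpotential consists of Eq.~(\ref{eq:Wlow}) with $N_F=2$ and without the $S^3$ term, together with
\begin{align}
 W_\kappa&=M_YY\bar Y+h_1\Phi S\bar Y-h_2YS^2, \label{eq:Wk}\\
 W_X&=X\left(y\Phi\bar\Phi+k\Psi\bar\Psi-M^2\right)+m\left(\Phi\bar Z+\bar\Phi Z\right)+M_{\rm mess}\Psi\bar\Psi, \label{eq:WX}\\
 W_\nu&=y_\nu LH_u\nu^c+\tfrac12h_\nu\Phi\,\nu^c\nu^c .
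\end{align}
Here $\Psi+\bar\Psi$ is one ${\bf 5}+\bar{\bf 5}$ pair of messengers, and the other new fields are gauge singlets.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $S$ & $H_u$ & $H_d$ & ${\bf 10}$ & $\bar{\bf 5},\ {\bf 5}',\ \bar{\bf 5}'$ & $\nu^c$\\ \hline
U(1)$_{\rm PQ}$ & $1$ & $-1$ & $0$ & $1/2$ & $-1/2$ & $3/2$\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 & $\Phi,\ Z$ & $\bar\Phi,\ \bar Z$ & $X$ & $Y$ & $\bar Y$ & $\Psi$ & $\bar\Psi$\\ \hline
U(1)$_{\rm PQ}$ & $-3$ & $3$ & $0$ & $-2$ & $2$ & $1$ & $-1$\\ \hline
\end{tabular}
\caption{PQ charges. The ordinary quarks and leptons are contained in ${\bf 10}$ and $\bar{\bf 5}$.}
\label{tab:charges}
\end{table}

For $M_Y\gg h_1|\Phi|$ we integrate out $Y$ and $\bar Y$.
The condition $\partial W/\partial\bar Y=0$ gives $Y=-h_1\Phi S/M_Y$, and hence
\begin{equation}
 W_{\rm eff}=\frac{\kappa}{3}S^3,\qquad \kappa=\frac{3h_1h_2\Phi}{M_Y}.
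 \label{eq:kappa}
\end{equation}
Thus $r=1$.
The messenger and gluino masses are PQ neutral, so $p=0$.

The sector (\ref{eq:WX}) is one convenient way to fix $|\Phi|$.
It combines the messenger couplings of Ref.~\cite{MN} with an O'Raifeartaigh model that also breaks the PQ symmetry, along the lines of Refs.~\cite{CDFU,FY}.
As in Ref.~\cite{MN}, its form reflects an approximate $R$ symmetry broken by $M_{\rm mess}$; the fields $X$, $Z$ and $\bar Z$ have $R$ charge two.
At $\Psi=\bar\Psi=0$ the potential is
\begin{equation}
 V=|y\Phi\bar\Phi-M^2|^2+m^2(|\Phi|^2+|\bar\Phi|^2)+|yX\bar\Phi+m\bar Z|^2+|yX\Phi+mZ|^2 .
\end{equation}
For $m^2<yM^2$ its minimum has $\Phi\bar\Phi>0$ and
\begin{equation}
 |\Phi|^2=|\bar\Phi|^2=v_\Phi^2\equiv\frac{yM^2-m^2}{y^2},\qquad |F_X|=\frac{m^2}{y},\qquad F_\Phi=F_{\bar\Phi}=0 .
\end{equation}
The one-loop potential holds the pseudo-modulus near $X=0$, as usual when all $R$ charges are zero or two~\cite{Shih}.
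The saxion and axino get masses of order $m$, so the only flat direction is $\varphi$.
The soft terms are those of minimal GMSB with $\Lambda=kF_X/M_{\rm mess}$.
As in Refs.~\cite{HNY1,MN}, there is also a distant supersymmetric vacuum in which the messengers condense.

Since $F_\Phi=0$, Eq.~(\ref{eq:kappa}) induces no tree-level soft terms for $S$.
At one loop it gives $\delta m_S^2\sim h_1^2m^4/(16\pi^2M_Y^2)$, up to a logarithm.
The model point below can be obtained with $v_\Phi=1.7\times10^9$ GeV, $m=3\times10^7$ GeV, $y\simeq1$, $k\simeq0.02$, $h_1=h_2\simeq0.6$ and $M_Y\simeq10^{12}$ GeV.
Then $\delta m_S^2\sim(40\,{\rm GeV})^2$, which is negligible.

The VEVs of $\Phi$ and $\bar\Phi$ preserve the PQ rotations by multiples of $2\pi/3$.
Because the matter fields have half-integer charges, these rotations form a $Z_6$.
The rotation by $2\pi/3$ acts as in Eq.~(\ref{eq:z}), and the rotation by $2\pi$ is matter parity:
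\begin{equation}
 {\rm U}(1)_{\rm PQ}\ \longrightarrow\ Z_6=Z_3\times Z_2^{\rm matter}.
\end{equation}
An operator built from light fields can be generated only if its PQ charge is a multiple of three.
This excludes $S$, $S^2$, $H_uH_d$ and ${\bf 5}'\bar{\bf 5}'$ to all orders in perturbation theory, even in the presence of arbitrary PQ-invariant Planck-suppressed operators.
There is consequently no tadpole problem.
The same rule excludes the proton decay operator ${\bf 10\,10\,10}\,\bar{\bf 5}$, which has charge one.
It allows ${\bf 10}\,\bar{\bf 5}'H_d$, through which the vector-like matter decays.
We take this coupling to be small to avoid flavor violation, which is technically natural.

We now turn to electroweak symmetry breaking.
The gaugino masses share one phase and the $A$-terms are generated from them, so all of these can be made real.
We also choose $\lambda,\kappa>0$, displaying the phase $\varphi$ separately.
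With $u=3\alpha+\varphi$ and $w=\alpha+\eta$, the phase-dependent part of the potential is
\begin{equation}
 V\supset\frac23\kappa A_\kappa|S|^3\cos u
 -2\lambda|S||H_u^0H_d^0|\left[A_\lambda\cos w+\kappa|S|\cos(w-u)\right].
 \label{eq:phases}
\end{equation}
For positive gaugino masses, the running described in the Appendix gives $A_\kappa>0$ and $A_\lambda<0$.
These signs hold for any $N_F$ if the messenger scale is sufficiently low.
All three terms are then minimized at $u=w=\pi$, and only there.
The minimum is unique, as was used in Eq.~(\ref{eq:congr}), and it conserves CP.
We may thus take $s\equiv\langle S\rangle$ real and negative.

For $|s|\gg v=174$ GeV and soft masses well above $m_Z$, the stationarity conditions are
\begin{align}
 \mu^2&=\frac{m_{H_d}^2-m_{H_u}^2\tan^2\beta}{\tan^2\beta-1}, & \mu&=\lambda s, \label{eq:mu}\\
 B\mu&=\tfrac12m_A^2\sin2\beta, & B&=A_\lambda+\kappa s, \label{eq:B}\\
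 m_S^2&=-2\kappa^2s^2-\kappa A_\kappa s, & m_A^2&=m_{H_u}^2+m_{H_d}^2+2\mu^2. \label{eq:mS}
\end{align}
For given $\Lambda$, $M_{\rm mess}$, $\tan\beta$ and small $\lambda$, they can be solved in turn.
Equation~(\ref{eq:mu}) gives $s$, and Eq.~(\ref{eq:B}) gives $\kappa$.
Equation~(\ref{eq:mS}) then fixes $\lambda_D$ through the radiatively induced mass~\cite{VL}
\begin{equation}
 m_S^2\simeq-\frac{3N_F\lambda_D^2}{4\pi^2}\,m_{D'}^2\ln\frac{M_{\rm mess}}{\lambda_D|s|},
 \label{eq:mSrad}
\end{equation}
where $m_{D'}^2$ is the soft mass squared of the vector-like squarks.
The singlino and the CP-even singlet have masses close to $2\kappa|s|$.
The CP-odd singlet has $m_{a_1}^2\simeq3\kappa A_\kappa|s|$.

Table~\ref{tab:point} shows a model point obtained from these equations and the closed-form expressions in the Appendix.
Finite threshold corrections are omitted, so we expect the entries to be accurate to about 20\%.
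The vacuum counting does not depend on this accuracy.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c||c|c|c|c|}
\hline
$\Lambda$ & $M_{\rm mess}$ & $\tan\beta$ & $\lambda$ & $\lambda_L$ & $\kappa$ & $\lambda_D$ & $\mu$ & $B$\\ \hline
$2000$ & $10^4$ & $10$ & $0.01$ & $0.02$ & $0.002$ & $0.11$ & $-6.0$ & $-1.5$\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$a_1$ & $\tilde S$ & $\tilde B$ & $\tilde W$ & $m_A$ & $\tilde g$ & $\tilde t_{1,2}$ & $L'$ & $D'$\\ \hline
$0.28$ & $2.4$ & $2.8$ & $5.0$ & $9.5$ & $11$ & $17,\ 19$ & $12$ & $70$\\ \hline
\end{tabular}
\caption{A model point, with masses in TeV. The first five entries are inputs. The entries $L'$ and $D'$ are fermion masses.}
\label{tab:point}
\end{table}

Singlet exchange shifts the light Higgs mass by $\delta m_h^2\simeq-\lambda^4v^2/\kappa^2$, which lowers $m_h$ by about 0.3 GeV.
The Higgs mass is thus essentially that of the MSSM.
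Reference~\cite{PV} finds $m_h=125$ GeV for a degenerate MSSM spectrum near 20 TeV, with $\tan\beta=20$, no stop mixing and $m_t=173.34$ GeV.
We chose $\Lambda$ to put the stops close to this value.
We have not computed $m_h$ at the point itself; $\Lambda$ and $\tan\beta$ remain free to fit it.
The gauge couplings meet near $10^{16}$ GeV at $\alpha_{\rm GUT}^{-1}\simeq15$, and the Yukawa couplings stay perturbative.

The dangerous field directions of this class of models were identified in Refs.~\cite{HNY1,HNY2}.
They must be compared with the depth of our vacuum, $-\kappa^2s^4\simeq-5\times10^5\,{\rm TeV}^4$.
\begin{itemize}
\item For $S=0$ and $|H_u|=|H_d|$, with or without vector-like scalars, the potential is non-negative if $m_{H_u}^2+m_{H_d}^2>0$. This sum is $18\,{\rm TeV}^2$ at 10 TeV and increases with the scale. The same holds with a slepton doublet in place of $H_d$.
\item Along $H_u$ alone, the depth is only $-2m_{H_u}^4/(g^2+g'^2)\simeq-5\times10^3\,{\rm TeV}^4$.
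\item If vector-like scalars cancel $\kappa S^2$ in $F_S$, the coefficient of $|S|^2$ is $m_S^2+2m_{D'}^2\kappa/\lambda_D$, or its analog for $L'$. Both exceed $6\,{\rm TeV}^2$, and the cubic terms are too small to make the potential negative.
\end{itemize}
None of these directions contains a deeper minimum.

\subsection{Cosmological issues}
\label{sec:cosmo}

For $(N_F,p,r)=(2,0,1)$, the vacuum conditions read
\begin{equation}
 3\alpha+\varphi=\pi,\qquad \bar\theta=\theta_0-\alpha=0\pmod{2\pi},
\end{equation}
with a constant $\theta_0$.
Their only solution is $\alpha=\theta_0$, $\varphi=\pi-3\theta_0$.
When the axion relaxes in a domain with $\alpha=\theta_0\pm2\pi/3$, it carries $S$ back to this same point.
The model therefore has no topologically stable DWs.

Walls that are only metastable could still be long-lived, so we must follow the defects in time.
We assume that the PQ symmetry breaks after inflation.
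This happens, for example, if the fields in Eq.~(\ref{eq:WX}) have positive Hubble-induced masses and $H_{\rm inf}\gtrsim yv_\Phi$, which does not require reheating to the PQ scale.
Because $k\ll y$, the PQ fields become tachyonic before the messengers can.
The transition produces $\Phi$ strings with tension
\begin{equation}
 \mu_\Phi\simeq4\pi v_\Phi^2\ln(v_\Phi/H)\sim10^{21}\,{\rm GeV}^2 .
\end{equation}

The singlet condenses later, at a temperature $T_c$, and we assume radiation domination from then on.
Its thermal mass squared is at most about $3N_F\lambda_D^2T^2/4$, so $T_c\gtrsim10$ TeV at the model point.
By Eq.~(\ref{eq:phases}), its phase is governed by
\begin{equation}
 {\cal L}\simeq s^2(\partial\alpha)^2-\frac29m_{a_1}^2s^2\left[1+\cos(3\alpha+\varphi)\right].
\end{equation}
The NMSSM walls are the sine-Gordon kinks of this Lagrangian, with tension
\begin{equation}
 \sigma\simeq\frac{16}{9}m_{a_1}s^2\simeq2\times10^{14}\,{\rm GeV}^3 .
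\end{equation}

Consider a closed curve along which $\Phi$ and $S$ wind $n_\Phi$ and $n_S$ times.
The windings of $u$ and $\bar\theta$ give the net numbers of NMSSM walls and QCD walls that it crosses:
\begin{equation}
 n_{Z_3}=n_\Phi+3n_S,\qquad n_{\rm QCD}=-n_S .
\end{equation}
Each $\Phi$ string is thus the edge of exactly one NMSSM wall, and each $S$ string is a junction of three.
The strings with no NMSSM wall attached are the multiples of $(n_\Phi,n_S)=(-3,1)$.
This bundle is the minimal axion string, and it bounds exactly one QCD wall.

The same system of defects arises for two scalars coupled by $\Phi_1\Phi_2^3$.
In the two- and three-dimensional lattice simulations of that system in Ref.~\cite{HJKST}, the walls shrink and leave isolated bundles.
Reference~\cite{LMTY} argues that a hierarchy between the two VEVs delays bundle formation but does not lead to wall domination.
In our case the walls also feel plasma friction, so we estimate the combined delay.

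Let $R$ be the typical size of a domain and $\rho=3H^2M_P^2$ the radiation density.
A wall moving with speed $v_w$ feels a frictional pressure of at most about $\rho v_w$.
Balancing this against $\sigma/R$, with $R\sim v_w/H$, gives~\cite{PTWW}
\begin{equation}
 R\gtrsim\frac1H\left(\frac{H_d}{H}\right)^{1/2},\qquad H_d\equiv\frac{\sigma}{3M_P^2}.
\end{equation}
Here $H_d$ is the Hubble rate at which stable walls would dominate the Universe.
The walls control the motion of the $\Phi$ strings once $\sigma>\mu_\Phi H$, that is, for $H$ below
\begin{equation}
 H_p=\min\left[H(T_c),\ \sigma/\mu_\Phi\right].
\end{equation}
At that time the spacing $\ell$ of the $\Phi$ strings is at most of order $H_p^{-1}$.
Afterwards the strings move with the walls.
As long as $R<\ell$ they rarely meet, and their spacing is only stretched by the expansion, so $\ell\lesssim(H_pH)^{-1/2}$.
When $R$ reaches $\ell$, edges are as common as junctions.
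This is the situation simulated in Ref.~\cite{HJKST}, and the walls then contract into bundles.
Equating the two lengths and using $\rho_{\rm DW}\sim\sigma/R$, we find
\begin{equation}
 H_{\rm end}\gtrsim\sqrt{H_dH_p},\qquad
 \frac{\rho_{\rm DW}}{\rho}\lesssim\left(\frac{H_d}{H_p}\right)^{1/4}.
 \label{eq:end}
\end{equation}
If $H_p=\sigma/\mu_\Phi$, the second estimate becomes $(\mu_\Phi/3M_P^2)^{1/4}\sim10^{-4}$, independently of the wall tension.
At the model point, $H_d\simeq10^{-23}$ GeV and $H_p=H(T_c)\gtrsim2\times10^{-10}$ GeV, so
\begin{equation}
 T_{\rm end}\gtrsim6\,{\rm GeV},\qquad \rho_{\rm DW}/\rho\lesssim5\times10^{-4}.
\end{equation}
The remaining bundles are axion strings with DW number one.
They annihilate in the standard way when the QCD potential turns on~\cite{VE}.

The vacuum count and the winding numbers are exact.
Equation~(\ref{eq:end}) is an order-of-magnitude estimate, and it relies on simulations that included neither friction nor a hierarchy of VEVs.
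The $\Phi$ strings are also essential.
If inflation removes them, the walls have no edges and in general survive, unless the temporary bias present before the axion relaxes is large enough~\cite{LMTY}.
For that cosmological history our model does not replace those of Refs.~\cite{HNY1,HNY2}.

\subsection{The Peccei--Quinn mechanism and axion couplings}

Along the axion direction $\delta\varphi=-3\,\delta\alpha$ and $\delta\bar\theta={\cal A}\,\delta\alpha$, where
\begin{equation}
 {\cal A}=N_F-3-3p=\pm1
\end{equation}
for the models of Eq.~(\ref{eq:p}).
The PQ symmetry is broken explicitly only by the anomaly, so the removal of the walls does not displace the axion from $\bar\theta=0$.
The kinetic terms of $\Phi$ and $\bar\Phi$ give $18v_\Phi^2(\partial\alpha)^2$.
Hence $f_a\simeq6v_\Phi$, which is $10^{10}$ GeV in our example.

The electromagnetic anomaly $E$ is the sum of $N_cQ_{\rm em}^2$ over Dirac fermions, weighted by the PQ charge of the mass.
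The quarks and leptons contribute $-4$, and the charginos contribute $+1$.
The complete multiplets contribute $\frac43(N_F-3p)=\frac43({\cal A}+3)$.
With the color anomaly $N={\cal A}/2$, this gives
\begin{equation}
 \frac EN=\frac83+\frac2{\cal A}=
 \begin{cases}
 2/3, & N_F\equiv2\pmod 3,\\
 14/3, & N_F\equiv1\pmod 3,
 \end{cases}
\end{equation}
provided that no further incomplete multiplets get PQ-breaking masses.
The photon coupling is $g_{a\gamma}=\alpha_{\rm em}(E/N-1.92)/(2\pi f_a)$~\cite{GHPV}.
Our model has $|E/N-1.92|=1.25$, compared with $0.75$ for a hadronic axion with a ${\bf 5}+\bar{\bf 5}$ pair and $0.08$ for the minimal supersymmetric DFSZ axion.
A similar enhancement occurs in the models of Ref.~\cite{BM} with DW number one.

Unlike the hadronic axion of Refs.~\cite{HNY1,HNY2}, this axion couples to electrons at tree level.
Orthogonality to the $Z$ boson assigns $H_d$ a fraction $\sin^2\beta$ of the charge of $H_uH_d$, so $|g_{ae}|=m_e\sin^2\beta/f_a$.
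The red giant bound $|g_{ae}|<1.6\times10^{-13}$~\cite{CR} then requires $f_a\gtrsim3\times10^9$ GeV, which our example satisfies.

\section{Summary and discussion}

We have shown that the gauge-mediated NMSSM with ordinary vector-like quarks can have a QCD axion and a non-degenerate vacuum, with no hidden gauge group and no explicit breaking of the $Z_3$.
Under the assumptions of Sec.~\ref{sec:criterion}, this is possible exactly when $N_F$ is not a multiple of three, and it requires the cubic coupling to originate in PQ breaking.

For $N_F=2$ we gave a renormalizable model in which the same quarks generate $\mu$ and $B\mu$ and reduce the DW number to one.
It keeps the solutions of the $\mu/B\mu$, SUSY flavor, SUSY CP and strong CP problems obtained in Ref.~\cite{HNY1}.
It also explains the origin of the $Z_3$ and of matter parity, and it predicts $E/N=2/3$ together with a tree-level electron coupling.
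If the PQ symmetry breaks after inflation, the NMSSM walls end on strings, and we estimate that they never carry more than about $10^{-3}$ of the energy density.

Some questions remain.
The heavy stops imply the usual tuning of the weak scale, and we have assumed that Planck-scale physics respects U(1)$_{\rm PQ}$.
We have not calculated the axion and gravitino abundances, which will bound $f_a$ and the reheating temperature from above.
A simulation with plasma friction and hierarchical VEVs would test Eq.~(\ref{eq:end}) and determine the axion yield.

\appendix

\section{Renormalization group equations}

We use the one-loop equations of Refs.~\cite{EHT,HNY1} between $M_{\rm mess}$ and $Q_0=10$ TeV, and write $\tau=\ln(M_{\rm mess}/Q)$.
In the MSSM soft terms we keep only the gauge and top Yukawa couplings.
As rounded inputs at $Q_0$ we take $\alpha_{1,2,3}^{-1}=(56,32,14)$, in GUT normalization, and $y_t^2=0.58$.
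For $N_F=2$ the beta function coefficients are $b_a=(43/5,\,3,\,-1)$, and each increases by one above $M_{\rm mess}$.
Below $M_{\rm mess}$,
\begin{gather}
 \alpha_a^{-1}(Q)=\alpha_a^{-1}(Q_0)-\frac{b_a}{2\pi}\ln\frac{Q}{Q_0},\qquad
 M_a(Q)=\frac{\alpha_a(Q)}{4\pi}\Lambda,\\
 8\pi^2\frac{d\ln y_t^2}{d\ln Q}=6y_t^2-\frac{16}{3}g_3^2-3g_2^2-\frac{13}{15}g_1^2 .
\end{gather}
Without Yukawa couplings, a scalar with Casimir invariants $C_a$ has
\begin{equation}
 \hat m^2(Q)=2\sum_aC_a\left[M_a^2(M_{\rm mess})+\frac{M_a^2(M_{\rm mess})-M_a^2(Q)}{b_a}\right].
\end{equation}
At the model point these expressions give, in units of TeV,
\begin{center}
\begin{tabular}{|c|ccc|cccc|c|}
\hline
$\tau$ & $M_1$ & $M_2$ & $M_3$ & $\hat m_Q^2$ & $\hat m_U^2$ & $\hat m_D^2$ & $\hat m_L^2$ & $y_t^2$\\ \hline
$0$ & 3.42 & 5.55 & 10.5 & 343 & 302 & 298 & 49.6 & 0.45\\
$3.45$ & 3.10 & 5.24 & 10.9 & 367 & 325 & 321 & 51.3 & 0.51\\
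$\tau_0=6.91$ & 2.84 & 4.97 & 11.4 & 394 & 351 & 346 & 52.8 & 0.58\\ \hline
\end{tabular}
\end{center}
These quantities vary slowly, so we evaluate them at the midpoint of each integral below.

The top Yukawa coupling lowers $m_{H_u}^2$, $m_{U_3}^2$ and $m_{Q_3}^2$ by $\Delta$, $2\Delta/3$ and $\Delta/3$, respectively, where
\begin{equation}
 \frac{d\Delta}{d\tau}=\frac{3y_t^2}{8\pi^2}\left(\Sigma-2\Delta+A_t^2\right),\qquad
 \Sigma=\hat m_Q^2+\hat m_U^2+\hat m_L^2 .
\end{equation}
The $A_t^2$ term is a percent-level correction and we drop it.
With $\epsilon=3y_t^2\tau_0/8\pi^2=0.134$,
\begin{equation}
 \Delta\simeq\tfrac12\Sigma\left(1-e^{-2\epsilon}\right)=88\,{\rm TeV}^2 .
\end{equation}
Hence $m_{H_u}^2\simeq-35\,{\rm TeV}^2$ and $m_{H_d}^2\simeq53\,{\rm TeV}^2$ at $Q_0$.
The trilinear terms there are
\begin{align}
 A_t&\simeq-\frac{\tau_0}{8\pi^2}\left(\frac{16}{3}g_3^2M_3+3g_2^2M_2+\frac{13}{15}g_1^2M_1\right)\frac{1-e^{-2\epsilon}}{2\epsilon}=-4.4\,{\rm TeV},\\
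 A_\lambda&\simeq-\frac{\tau_0}{8\pi^2}\left(3g_2^2M_2+\frac35g_1^2M_1\right)-\frac{\epsilon}{2}A_t=-0.3\,{\rm TeV}.
\end{align}
Equations~(\ref{eq:mu})--(\ref{eq:mS}) then give $s\simeq-600$ TeV, $\kappa s\simeq-1.2$ TeV and $m_S^2\simeq-2.9\,{\rm TeV}^2$.

The singlet soft terms are dominated by the vector-like quarks:
\begin{gather}
 \frac{dm_S^2}{d\tau}\simeq-\frac{3N_F\lambda_D^2}{4\pi^2}\hat m_D^2,\qquad
 \frac{dA_\kappa}{d\tau}\simeq-\frac{9N_F\lambda_D^2}{8\pi^2}A_D,\\
 \frac{dA_D}{d\tau}\simeq-\frac{2g_3^2M_3}{3\pi^2}.
\end{gather}
This running stops at the $D'$ mass, where $\tau=\tau_D\simeq5.0$.
The first equation gives Eq.~(\ref{eq:mSrad}).
With the midpoint value $\hat m_D^2\simeq314\,{\rm TeV}^2$, it requires $\lambda_D\simeq0.11$ at the midpoint, or $0.12$ at the $D'$ mass.
The other two give $A_D(\tau_D)\simeq-3.1$ TeV and
\begin{equation}
 A_\kappa\simeq-\frac{9N_F\lambda_D^2}{16\pi^2}\,\tau_DA_D(\tau_D)\simeq21\,{\rm GeV},
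\end{equation}
so that $m_{a_1}\simeq0.28$ TeV.

\begin{thebibliography}{99}
\bibitem{GR} G.~F.~Giudice and R.~Rattazzi, Phys.\ Rept.\ {\bf 322} (1999) 419.
\bibitem{EHT} U.~Ellwanger, C.~Hugonie and A.~M.~Teixeira, arXiv:0910.1785.
\bibitem{ASW} S.~A.~Abel, S.~Sarkar and P.~L.~White, Nucl.\ Phys.\ B {\bf 454} (1995) 663.
\bibitem{VL} M.~Dine and A.~E.~Nelson, Phys.\ Rev.\ D {\bf 48} (1993) 1277;
K.~Agashe and M.~Graesser, Nucl.\ Phys.\ B {\bf 507} (1997) 3;
A.~de Gouv\^ea, A.~Friedland and H.~Murayama, Phys.\ Rev.\ D {\bf 57} (1998) 5676;
D.~E.~Morrissey and A.~Pierce, Phys.\ Rev.\ D {\bf 78} (2008) 075029.
\bibitem{PTWW} J.~Preskill, S.~P.~Trivedi, F.~Wilczek and M.~B.~Wise, Nucl.\ Phys.\ B {\bf 363} (1991) 207.
\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, Phys.\ Rev.\ Lett.\ {\bf 38} (1977) 1440.
\bibitem{HNY1} K.~Hamaguchi, K.~Nakayama and N.~Yokozaki, arXiv:1107.4760.
\bibitem{HNY2} K.~Hamaguchi, K.~Nakayama and N.~Yokozaki, arXiv:1111.1601.
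\bibitem{KLS} T.~W.~B.~Kibble, G.~Lazarides and Q.~Shafi, Phys.\ Rev.\ D {\bf 26} (1982) 435;
G.~Lazarides and Q.~Shafi, Phys.\ Lett.\ B {\bf 115} (1982) 21.
\bibitem{VE} A.~Vilenkin and A.~E.~Everett, Phys.\ Rev.\ Lett.\ {\bf 48} (1982) 1867.
\bibitem{GW} H.~Georgi and M.~B.~Wise, Phys.\ Lett.\ B {\bf 116} (1982) 123.
\bibitem{BM} P.~N.~Bhattiprolu and S.~P.~Martin, arXiv:2106.14964.
\bibitem{JSY} K.~S.~Jeong, Y.~Shoji and M.~Yamaguchi, arXiv:1112.1014.
\bibitem{CIJS} K.~Choi, S.~H.~Im, K.~S.~Jeong and M.-S.~Seo, arXiv:1308.4447.
\bibitem{PT} C.~Panagiotakopoulos and K.~Tamvakis, Phys.\ Lett.\ B {\bf 446} (1999) 224.
\bibitem{HJKST} T.~Higaki, K.~S.~Jeong, N.~Kitajima, T.~Sekiguchi and F.~Takahashi, arXiv:1606.05552, Sec.~III.
\bibitem{LMTY} J.~Lee, K.~Murai, F.~Takahashi and W.~Yin, arXiv:2409.09749, Sec.~III.
\bibitem{VW} C.~Vafa and E.~Witten, Phys.\ Rev.\ Lett.\ {\bf 53} (1984) 535.
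\bibitem{MN} H.~Murayama and Y.~Nomura, Phys.\ Rev.\ Lett.\ {\bf 98} (2007) 151803.
\bibitem{CDFU} L.~M.~Carpenter, M.~Dine, G.~Festuccia and L.~Ubaldi, arXiv:0906.5015.
\bibitem{FY} B.~Feldstein and T.~T.~Yanagida, arXiv:1210.7578.
\bibitem{Shih} D.~Shih, arXiv:hep-th/0703196.
\bibitem{PV} J.~Pardo Vega and G.~Villadoro, arXiv:1504.05200.
\bibitem{GHPV} G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega and G.~Villadoro, arXiv:1511.02867.
\bibitem{CR} F.~Capozzi and G.~Raffelt, arXiv:2007.03694.
\end{thebibliography}

\end{document}
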